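# A short proof of de Groot duality for presentations of stably compact locales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawai showed constructively that the de Groot dual of a locale presented by a strong continuous entailment relation is obtained by reversing that relation. We give a shorter proof, which is still constructive and predicative. The two halves of the interpolation condition define two lattice homomorphisms, one into ideals and one into filters. A single induction on lattice terms shows that each is the transpose of the other. The argument applies directly to a set of axioms and needs no analysis of derivations. We also recover the duality on morphisms and the dualities for powerlocales, patch topologies and valuations.

## 1 Introduction

The de Groot dual of a stably compact locale has as its opens the Scott open filters of the original frame. This description is awkward when the locale is given by generators and relations. Kawai [11] found a class of presentations for which the dual can simply be read off. Every stably compact locale is presented by a *strong continuous entailment relation* $(S,\vdash,\prec)$, and its dual is then presented by $(S,\dashv,\succ)$. The duality statement is the combination of Proposition 5.23 and Theorems 6.7 and 6.14 of [11].

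Kawai's proof uses the calculus of cut composition from [17] to construct a proximity lattice on the finite sets of finite sets of generators. It compares the duals of the two structures by a natural isomorphism, and identifies the dual locale through the upper powerlocale. Inductions on derivations are then needed to treat entailment relations generated by axioms.

In this paper we replace these steps by one lemma. Let $L$ be the distributive lattice presented by the axioms, and for a generator $a$ put
$$\varphi(a)=\bigvee_{b\prec a}{\downarrow}b,\qquad \psi(a)=\bigvee_{a\prec b}{\uparrow}b$$
in the ideals and the filters of $L$, respectively. The two halves of the interpolation condition say that $\varphi$ and $\psi$ respect the axioms. They therefore extend to $L$, and we check that $x\in\varphi(y)$ if and only if $y\in\psi(x)$ (Lemma 4.3). The duality theorem (Theorem 5.1) follows from this and the universal property of rounded ideals. We use only the universal property of $L$, and never need to know which inequalities hold in it.

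The rest of the paper shows that nothing is lost on this route. We prove the categorical form of the theorem and the dualities for the standard constructions. We do not revisit the identities for iterated powerlocales and Scott topologies in [11, Section 7.1]. All arguments can be carried out in constructive set theory [1].

### Related works

Section 3 is known: it is essentially due to Jung and Sünderhauf [10], and rests on the description of stably compact locales as retracts of spectral ones [9, VII.4.6]. Presentations with one half of the interpolation condition are due to Coquand and Zhang [6]. The two-sided condition is Kawai's, as is its formulation for axioms [11, Lemma 5.27].

Vickers [17] obtained de Groot duality as relational converse for entailment systems, and Bice and Kubiś [3] developed a spatial version of his representation. Both rely on cut composition. The symmetry between ideals and filters also appears in a later talk by Kawai [12] and in recent treatments of proximity lattices [13, 14].

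Our contribution is the proof of Lemma 4.3 and the resulting route to the theorem, together with the uniform treatment of constructions in Theorem 6.2. Its instances were known [7, 8, 11, 17]. We reprove the results of these papers that we need.

### Organisation

Section 2 fixes terminology and Section 3 treats rounded ideals. Section 4 attaches a proximity lattice to a presentation. Section 5 proves the duality, first for objects and then for morphisms. Section 6 contains the applications.

## 2 Preliminaries on locales

Lattices are bounded and distributive, and *finite* means finitely enumerable. We use the same letter for a locale and its frame. A map is *Scott continuous* if it preserves directed joins. It is a *preframe homomorphism* if it also preserves finite meets. A frame $X$ is *presented* by a theory $T$ if homomorphisms $X\to Y$ correspond, by restriction to the generators, to interpretations of $T$ in $Y$.

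Write $\ll$ for the way-below relation. A frame $X$ is *stably compact* if:

- it has a set-sized sublattice $S$ such that, for each $u\in X$, the elements $a\in S$ with $a\ll u$ form a set with join $u$;
- $1\ll1$, and $u\ll v$, $u\ll w$ imply $u\ll v\wedge w$.

Its *de Groot dual* $X^{d}$ consists of the Scott open filters of $X$, ordered by inclusion. Equivalently, it consists of the preframe homomorphisms from $X$ to the frame $\mathcal P(1)$ of truth values.

Let $\mathrm{Idl}(L)$ be the frame of ideals of a lattice $L$, and put $\mathrm{Filt}(L)=\mathrm{Idl}(L^{op})$. Every ideal is a directed union of principal ideals, ${\downarrow}\colon L\to\mathrm{Idl}(L)$ is a lattice homomorphism, and the lattice operations of a frame are Scott continuous. This gives the following standard fact [16, Theorem 9.1.5].

**Lemma 2.1.** *A monotone map $f$ from $L$ to a frame $Y$ has a unique Scott continuous extension $\bar f\colon \mathrm{Idl}(L)\to Y$, namely $\bar f(I)=\bigvee f[I]$. It preserves finite meets, or finite joins, exactly when $f$ does.*

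## 3 Proximity lattices

**Definition 3.1.** A *proximity relation* between lattices $L$ and $M$ is a relation $r\subseteq L\times M$ such that each $r^-y=\{x\mid x\mathrel r y\}$ is an ideal and each $rx=\{y\mid x\mathrel r y\}$ is a filter. A *proximity lattice* is a lattice $L$ with an idempotent proximity relation $\sqsubset$. We put
$$\varphi(y)=\{x\mid x\sqsubset y\},\qquad \psi(x)=\{y\mid x\sqsubset y\}.$$
The maps $\varphi\colon L\to\mathrm{Idl}(L)$ and $\psi\colon L^{op}\to\mathrm{Filt}(L)$ preserve finite meets. If both also preserve finite joins, $L$ is *strong*. The *dual* of $L$ is $L^d=(L^{op},\sqsupset)$.

The extension $e=\bar\varphi$ is an idempotent preframe endomorphism of $\mathrm{Idl}(L)$. Its fixed points are the *rounded ideals*, and they form a poset $\mathrm{Spec}(L)$. Each $\varphi(x)$ is rounded, and each rounded ideal $I$ is the directed union of the $\varphi(x)$ with $x\in I$.

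**Lemma 3.2.** *$\mathrm{Spec}(L)$ is a stably compact frame.*

*Proof.* Finite meets and directed joins are inherited from $\mathrm{Idl}(L)$. An arbitrary join is obtained by applying $e$ to the join in $\mathrm{Idl}(L)$. Distributivity follows from $J\cap e(K)=e(J\cap K)$ for rounded $J$.

Since $J=\bigcup_{x\in J}\varphi(x)$ is a directed union, we have $I\ll J$ if and only if $I\subseteq\varphi(x)$ for some $x\in J$. Hence the sublattice generated by the $\varphi(x)$ is a base of the required kind. The condition on meets holds because $\varphi$ preserves finite meets. ∎

Call a monotone map $f$ from $L$ to a frame *rounded* if $f(y)=\bigvee_{x\sqsubset y}f(x)$ for all $y$, that is, if $\bar f\varphi=f$.

**Lemma 3.3.** *Composition with $\varphi$ is an order isomorphism from the Scott continuous maps $\mathrm{Spec}(L)\to Y$ to the rounded maps $L\to Y$. It respects the property of preserving finite meets. If $\varphi\colon L\to\mathrm{Idl}(L)$ preserves finite joins, it also respects the property of preserving finite joins.*

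*Proof.* If $g$ is Scott continuous, then $g(I)=\bigvee_{x\in I}g\varphi(x)$ for every rounded $I$. So $g\varphi$ is rounded and determines $g$. Conversely, a rounded $f$ arises from the restriction of $\bar f$.

The remaining claims follow from Lemma 2.1, since $\varphi$ and the inclusion $\mathrm{Spec}(L)\subseteq\mathrm{Idl}(L)$ preserve finite meets. Under the extra hypothesis $e$ is a frame homomorphism. Then $\mathrm{Spec}(L)$ is a subframe, and both maps preserve finite joins as well. ∎

**Proposition 3.4.** *The map $F\mapsto\widehat F=\{I\mid I\text{ meets }F\}$ is an isomorphism $\mathrm{Spec}(L^d)\cong\mathrm{Spec}(L)^d$.*

*Proof.* Take $Y=\mathcal P(1)$ in Lemma 3.3. A rounded map $L\to\mathcal P(1)$ preserving finite meets is the characteristic map of a filter $F$ with $F=\bigcup_{x\in F}\psi(x)$. These filters are the rounded ideals of $L^d$. ∎

## 4 Strong continuous entailment relations

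Let $\prec$ be an idempotent relation on a set $S$. For finite $A,B\subseteq S$ write
$$A\prec_U B\iff\forall b\in B\,\exists a\in A\ (a\prec b),\qquad A\prec_L B\iff\forall a\in A\,\exists b\in B\ (a\prec b).$$
Both relations are idempotent. For any map $f$ from $S$ to a frame, distributivity gives
$$\bigwedge_{a\in A}\ \bigvee_{c\prec a}f(c)=\bigvee_{C\prec_U A}\ \bigwedge f[C].\tag{4.1}$$

**Definition 4.1** ([11]). An *entailment relation* on $S$ is a relation $\vdash$ on finite subsets that satisfies $a\vdash a$ and is closed under enlarging either side and under cut: $A\vdash B,a$ and $A,a\vdash B$ imply $A\vdash B$. The triple $(S,\vdash,\prec)$ is a *strong continuous entailment relation* if
$$\exists A'\,(A\prec_U A'\vdash B)\iff\exists B'\,(A\vdash B'\prec_L B).\tag{4.2}$$

Our proof does not use the closure conditions on $\vdash$, so we work with arbitrary axioms.

**Definition 4.2.** Let $R$ be a set of pairs of finite subsets of $S$. Let $L$ be the lattice with generators $S$ and relations $\bigwedge A\le\bigvee B$ for $(A,B)\in R$. We call $\mathcal S=(S,R,\prec)$ a *continuous presentation* if, for each $(A,B)\in R$:

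- **(C1)** whenever $C\prec_U A$, there is $B'\prec_L B$ with $\bigwedge C\le\bigvee B'$ in $L$;
- **(C2)** whenever $B\prec_L C$, there is $A'$ with $A\prec_U A'$ and $\bigwedge A'\le\bigvee C$ in $L$.

Let $\mathrm{Sp}(\mathcal S)$ be the frame presented by the same generators and relations, together with
$$a=\bigvee_{b\prec a}b\qquad(a\in S).\tag{4.3}$$
The *dual* $\mathcal S^d$ is obtained by reversing $\prec$ and every pair in $R$.

Dualising replaces $L$ by $L^{op}$ and exchanges (C1) with (C2). A strong continuous entailment relation is a continuous presentation with $R={\vdash}$, and $\mathrm{Sp}(\mathcal S)$ is the locale that [11] assigns to it.

**Lemma 4.3.** *For a continuous presentation $\mathcal S$, the lattice $L$ has a unique structure $L(\mathcal S)$ of strong proximity lattice such that*
$$\varphi(a)=\bigvee_{b\prec a}{\downarrow}b,\qquad\psi(a)=\bigvee_{a\prec b}{\uparrow}b\qquad(a\in S).$$
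*In particular, $L(\mathcal S^d)=L(\mathcal S)^d$.*

*Proof.* Define $\varphi$ and $\psi$ on generators by these formulas. By (4.1), the ideal $\bigwedge\varphi[A]$ is generated by the elements $\bigwedge C$ with $C\prec_U A$. The ideal $\bigvee\varphi[B]$ consists of the elements below some $\bigvee B'$ with $B'\prec_L B$. Thus (C1) says that $\varphi$ respects $R$, so $\varphi$ extends uniquely to a lattice homomorphism $L\to\mathrm{Idl}(L)$. Dually, (C2) gives a lattice homomorphism $\psi\colon L^{op}\to\mathrm{Filt}(L)$.

We claim that
$$x\in\varphi(y)\iff y\in\psi(x).$$
Put $J(y)=\{x\mid y\in\psi(x)\}$. This is an ideal, because $\psi$ takes finite joins of $L$ to intersections. The map $J$ is monotone and preserves finite meets, because each $\psi(x)$ is a filter. Consider the set of all $y$ with $\varphi(y)\subseteq J(y)$.

- It contains each generator $a$, since $b\prec a$ implies $a\in\psi(b)$.
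- It is closed under finite meets, since $\varphi$ and $J$ preserve them.
- It is closed under finite joins, since $\varphi$ preserves them and $J$ is monotone.

So it is all of $L$. This proves one implication, and the same argument for $\mathcal S^d$ proves the other.

Let $x\sqsubset y$ denote either side of the claim. This is a proximity relation. The lattice homomorphisms $\bar\varphi\varphi$ and $\varphi$ agree on generators because $\prec$ is idempotent. Hence they are equal, which says that $\sqsubset$ is idempotent. ∎

**Proposition 4.4.** *The assignment $a\mapsto\varphi(a)$ induces an isomorphism $\mathrm{Sp}(\mathcal S)\cong\mathrm{Spec}(L(\mathcal S))$.*

*Proof.* An interpretation of $R$ in a frame $Y$ is a lattice homomorphism $f\colon L\to Y$. It satisfies (4.3) exactly when the lattice homomorphisms $\bar f\varphi$ and $f$ agree on generators, that is, when $f$ is rounded. By Lemma 3.3, such maps correspond to frame homomorphisms $\mathrm{Spec}(L(\mathcal S))\to Y$. ∎

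These two results suffice for the duality. We also show that presentations always exist.

**Remark 4.5.** Given a continuous presentation, let $A\vdash B$ mean that $\bigwedge A\le\bigvee B$ in $L$. This entailment relation presents the same lattice. The left side of (4.2) says $\bigvee B\in\psi(\bigwedge A)$, and the right side says $\bigwedge A\in\varphi(\bigvee B)$. By Lemma 4.3, both mean $\bigwedge A\sqsubset\bigvee B$. So $(S,\vdash,\prec)$ is a strong continuous entailment relation with the same proximity lattice.

**Proposition 4.6.** *Every stably compact frame $X$ is presented by a strong continuous entailment relation.*

*Proof.* Let $S$ be a base as in Section 2, and let $\prec$ be the restriction of $\ll$ to $S$. Each $u\in X$ is the directed join of the $a\in S$ with $a\ll b\ll u$ for some $b\in S$, so $\ll$ interpolates in $S$. Hence $(S,\prec)$ is a proximity lattice, and $u\mapsto\{a\in S\mid a\ll u\}$ is an isomorphism $X\cong\mathrm{Spec}(S,\prec)$. Its map $\varphi$ preserves finite joins, because $\bigvee B$ is the directed join of the $\bigvee B'$ with $B'\prec_L B$. By Lemma 3.3, frame homomorphisms $X\to Y$ correspond to rounded lattice homomorphisms $S\to Y$.

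Let $(A,B)\in R$ if there are $A',B'$ with
$$A\prec_U A',\qquad \textstyle\bigwedge A'\le\bigvee B'\text{ in }X,\qquad B'\prec_L B.$$
Suppose also that $C\prec_U A$. Interpolating $B'\prec_L B''\prec_L B$ gives $(C,B'')\in R$. This proves (C1), and (C2) is symmetric.

A rounded lattice homomorphism clearly satisfies $R$ and (4.3). Conversely, let $f$ satisfy $R$ and (4.3), and suppose that $\bigwedge A\le\bigvee B$ in $X$. Given $C\prec_U A$, interpolate $C\prec_U A'\prec_U A$. Then $\bigwedge A'\ll\bigwedge A\le\bigvee B$, so $\bigwedge A'\le\bigvee B'$ for some $B'\prec_L B$. Thus $(C,B)\in R$. By (4.1) we get $\bigwedge f[A]\le\bigvee f[B]$, so $f$ is a rounded lattice homomorphism.

Therefore $(S,R,\prec)$ presents $X$, and Remark 4.5 applies. ∎

## 5 De Groot duality

### 5.1 Duality of presentations

**Theorem 5.1.** *Let $\mathcal S$ be a strong continuous entailment relation or, more generally, a continuous presentation. Then $\mathrm{Sp}(\mathcal S)$ is stably compact, and*
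$$\mathrm{Sp}(\mathcal S^d)\cong\mathrm{Sp}(\mathcal S)^d.$$
*The isomorphism sends a generator $a$ to the filter generated by the opens $b$ with $a\prec b$. Every stably compact locale is of the form $\mathrm{Sp}(\mathcal S)$.*

*Proof.* Put $L=L(\mathcal S)$. By Lemma 4.3 and Propositions 4.4 and 3.4,
$$\mathrm{Sp}(\mathcal S^d)\cong\mathrm{Spec}(L^d)\cong\mathrm{Spec}(L)^d\cong\mathrm{Sp}(\mathcal S)^d.$$
Stable compactness is Lemma 3.2, and the last assertion is Proposition 4.6.

The generator $a$ is sent to $\widehat{\psi(a)}$. If $a\prec b$, then $b\in\psi(a)$, so by interpolation $\varphi(b)$ meets $\psi(a)$. Conversely, a rounded ideal that meets $\psi(a)$ contains a finite meet of generators $b\succ a$. It therefore includes the corresponding meet of the $\varphi(b)$. ∎

### 5.2 Duality of morphisms

In the category $\mathsf{ProxLat}$, a morphism $L\to M$ is a proximity relation $r$ with ${\sqsubset}\circ r=r=r\circ{\sqsubset}$. Morphisms are ordered by inclusion. The converse of $r$ is a morphism $r^-\colon M^d\to L^d$. We call $r$ *join-preserving* if $y\mapsto r^-y$ preserves finite joins as a map into $\mathrm{Idl}(L)$.

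**Proposition 5.2.** *Sending $r$ to the map $h(J)=\bigcup_{y\in J}r^-y$ makes $\mathrm{Spec}$ an order-enriched dual equivalence from $\mathsf{ProxLat}$ to stably compact frames and preframe homomorphisms. Under Proposition 3.4, the converse of $r$ corresponds to the map $h^{-1}$ on Scott open filters. Between strong proximity lattices, $r$ is join-preserving if and only if $h$ is a frame homomorphism.*

*Proof.* A proximity relation is the same as a map $y\mapsto r^-y$ into $\mathrm{Idl}(L)$ that preserves finite meets. The two equations on $r$ say that this map is rounded and lands in $\mathrm{Spec}(L)$. So Lemma 3.3 gives the order isomorphism on morphisms, as well as the last claim. Identities and composites are visibly preserved, and Propositions 4.4 and 4.6 give essential surjectivity.

Finally, $h(J)$ meets $F$ exactly when $J$ meets $rF=\bigcup_{x\in F}rx$. Thus $h^{-1}(\widehat F)=\widehat{rF}$, and $F\mapsto rF$ is the map attached to $r^-$. ∎

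Cut composition is needed only now, because the morphisms of entailment relations in [11] are defined by it. A relation between finite subsets is *upper* if it is closed under enlarging either side. For a finite family $\mathcal V$ of finite sets, let $\mathcal V^*$ be a conjunctive normal form, so that $\bigvee_{B\in\mathcal V}\bigwedge B=\bigwedge_{B'\in\mathcal V^*}\bigvee B'$ in the free lattice. The *cut composite* of upper relations is given by
$$A\mathrel{(s\cdot r)}C\iff\exists\mathcal V\,\bigl[\forall B'\in\mathcal V^*\,(A\mathrel r B')\ \&\ \forall B\in\mathcal V\,(B\mathrel s C)\bigr].$$

The next lemma is due to Cederquist and Coquand [4] and Vickers [17].

**Lemma 5.3.** *Let $\vdash$ and $\vdash'$ be entailment relations presenting lattices $L$ and $L'$.*

1. *$A\vdash B$ if and only if $\bigwedge A\le\bigvee B$ in $L$.*
2. *The formula $A\mathrel r B\iff\bigwedge A\mathrel{\tilde r}\bigvee B$ defines an order isomorphism between the upper relations $r$ with ${\vdash'}\cdot r=r=r\cdot{\vdash}$ and the proximity relations $\tilde r\subseteq L\times L'$. It turns cut composition into composition and commutes with converses.*

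*Proof.* We first treat arbitrary upper relations and free lattices. In a free lattice, $\bigwedge A\le x$ holds exactly when $x$ is true under the valuation $a\mapsto[a\in A]$ in $\mathcal P(1)$, by induction on $x$. So $\bigwedge A$ is join-prime, and the generators above it are the members of $A$. The dual statement holds for $\bigvee B$.

Given an upper $r$, let $x\mathrel{\tilde r}y$ mean that $A\mathrel r B$ whenever $\bigwedge A\le x$ and $y\le\bigvee B$. By primeness, $\tilde r$ is a proximity relation that restricts to $r$. By normal forms, it is the only one. Writing the intermediate element of a composite in both normal forms gives $\widetilde{s\cdot r}=\tilde s\circ\tilde r$. The claims about order and converses are immediate.

Now let $\trianglelefteq$ be the extension of $\vdash$ to the free lattice. It contains $\le$, because $\bigwedge A\le\bigvee B$ forces $A$ to meet $B$. We show by induction on $y$ that, for all $x$ and $z$,
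$$x\trianglelefteq y\vee z\ \text{ and }\ x\wedge y\trianglelefteq z\quad\text{imply}\quad x\trianglelefteq z.$$
For generators this is cut, and for $0$ and $1$ it is trivial. For $y=y_1\wedge y_2$, the hypothesis for $y_2$ gives $x\wedge y_1\trianglelefteq z$, and then the hypothesis for $y_1$ gives $x\trianglelefteq z$. Joins are dual.

Hence $\trianglelefteq$ is transitive, and the quotient by this preorder is a lattice satisfying the relations in $\vdash$. By normal forms, every homomorphism satisfying those relations respects $\trianglelefteq$. So the quotient is $L$, which proves 1. The equations in 2 say exactly that $\tilde r$ descends to the two quotients. ∎

A *continuous entailment relation* $(S,\vdash,\Vdash)$ is an entailment relation together with an upper relation $\Vdash$ such that ${\Vdash}\cdot{\Vdash}={\vdash}\cdot{\Vdash}={\Vdash}\cdot{\vdash}={\Vdash}$. Its dual is obtained by reversing both relations. These objects form a category $\mathsf{ContEnt}$, whose morphisms are the upper relations $r$ with ${\Vdash'}\cdot r=r=r\cdot{\Vdash}$.

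For a strong continuous entailment relation $\mathcal S$, let $A\Vdash B$ be either side of (4.2). By Lemma 5.3(1) and Remark 4.5, this says $\bigwedge A\sqsubset\bigvee B$ in $L(\mathcal S)$. So $\mathcal S$ is an object of $\mathsf{ContEnt}$, by Lemma 5.3(2). A morphism $r$ between such objects is *join-preserving* if $A\mathrel r B$ implies that $\bigwedge A$ lies below a finite join of elements $\bigwedge A'$, each with $A'\mathrel r\{b\}$ for some $b\in B$.

**Theorem 5.4** (cf. [11, Theorems 5.21, 5.29, 6.14 and 6.16]). *The functor given by $(S,\vdash,\Vdash)\mapsto(L,\widetilde{\Vdash})$ and $r\mapsto\tilde r$ is an order-enriched equivalence $\mathsf{ContEnt}\simeq\mathsf{ProxLat}$ that commutes with duals and converses. Moreover:*

1. *It restricts to an equivalence between the strong objects, and these full subcategories are equivalent to the whole categories.*
2. *On strong objects, it restricts further to an equivalence for join-preserving morphisms.*
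3. *It induces an equivalence between the categories of adjoint pairs, which commutes with the duality $(s,r)\mapsto(r^-,s^-)$. Under $\mathrm{Spec}$, adjoint pairs correspond to perfect maps, that is, to frame homomorphisms with a Scott continuous right adjoint.*

*Proof.* By Lemma 5.3, the functor is an order isomorphism on each hom-set and commutes with duals and converses. It sends a strong $\mathcal S$ to $L(\mathcal S)$. By Propositions 4.4, 4.6 and 5.2, every proximity lattice is isomorphic to one of this form. This proves the first assertion and 1.

For 2, put $f(y)=\tilde r^-y$. By normal forms, $r$ is join-preserving exactly when $f(\bigvee B)=\bigvee f[B]$ for every finite set $B$ of generators. Every element is a finite meet of such joins, and $f$ preserves finite meets. By distributivity, the condition is therefore equivalent to $f$ preserving all finite joins. Isomorphisms between strong proximity lattices are join-preserving by Proposition 5.2, so essential surjectivity persists.

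For 3, an order-enriched equivalence preserves and reflects adjoint pairs, and every isomorphism gives such a pair. A preframe homomorphism with a right adjoint is a frame homomorphism. A Scott continuous right adjoint is a preframe homomorphism. ∎

## 6 Applications of the duality

Conditions (C1) and (C2) can be verified at once for a whole class of constructions. We use one-step axioms of the kind familiar from coalgebraic logic [2].

**Definition 6.1.** Let $M$ be a set of unary symbols with an idempotent relation $\prec$. A *schema* is an expression
$$m_1(t_1),\dots,m_k(t_k)\vdash n_1(u_1),\dots,n_l(u_l),$$
where $m_i,n_j\in M$ and the $t_i,u_j$ are lattice terms. A set $E$ of schemata is *admissible* if each of its members has two properties:

- for all $m_i'\prec m_i$, there are $n_j'\prec n_j$ such that the schema with primed symbols lies in $E$;
- for all $n_j'\succ n_j$, there are $m_i'\succ m_i$ such that the schema with primed symbols lies in $E$.

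The dual $E^d$, over $(M,\succ)$, is obtained by exchanging the two sides of each schema, $\wedge$ with $\vee$, and $0$ with $1$.

For a frame $X$, let $P_E(X)$ be the universal frame equipped with Scott continuous maps $m$ from $X$, for $m\in M$, that satisfy $m=\bigvee_{m'\prec m}m'$ and all instances of $E$ in $X$.

**Theorem 6.2.** *If $E$ is admissible and $X$ is stably compact, then $P_E(X)$ exists and is stably compact, and $P_E(X)^d\cong P_{E^d}(X^d)$.*

*Proof.* By Section 4, we may take $X=\mathrm{Spec}(L)$ with $L$ strong. Let $\mathcal S$ have generators $m(x)$ for $(m,x)\in M\times L$, with the product of $\prec$ and $\sqsubset$. Its axioms are the instances of $E$ in $L$, together with $m(x)\vdash m(y)$ for $x\le y$. The same recipe applied to $E^d$ and $L^d$ gives $\mathcal S^d$. By Theorem 5.1 and this symmetry, it suffices to prove (C1) and $\mathrm{Sp}(\mathcal S)\cong P_E(X)$.

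For a monotonicity axiom, (C1) holds because $c\sqsubset x\le y$ implies $c\sqsubset y$. Now consider an instance of a schema at a tuple $\vec x$, and let $m_i'\prec m_i$ and $c_i\sqsubset t_i(\vec x)$. Since $\varphi$ is a lattice homomorphism, every term $t$ satisfies
$$\varphi(t(\vec x))=\bigcup_{\vec y\sqsubset\vec x}{\downarrow}t(\vec y),$$
and this union is directed. So there is a single $\vec y\sqsubset\vec x$ with $c_i\le t_i(\vec y)$ for all $i$, and we also have $u_j(\vec y)\sqsubset u_j(\vec x)$. Choose the $n'_j$ by admissibility. Then
$$\bigwedge_i m_i'(c_i)\le\bigwedge_i m_i'(t_i(\vec y))\le\bigvee_j n_j'(u_j(\vec y)),$$
which proves (C1).

By idempotence, (4.3) is equivalent to the pair of equations
$$m(x)=\bigvee_{y\sqsubset x}m(y),\qquad m(x)=\bigvee_{m'\prec m}m'(x).$$
By Lemma 3.3, the first equation and monotonicity say that $m$ extends to a Scott continuous map on $X$. The remaining relations compare Scott continuous functions of their variables. They therefore hold on $X$ exactly when they hold on the image of the lattice homomorphism $\varphi$. ∎

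### 6.1 Powerlocales

If $\prec$ is equality on $M$, every set of schemata is admissible. The lower powerlocale $P_L$ is given by
$$\Diamond0\vdash\ ,\qquad\Diamond(x\vee y)\vdash\Diamond x,\Diamond y,$$
and the upper powerlocale $P_U$ by
$$\vdash\Box1,\qquad\Box x,\Box y\vdash\Box(x\wedge y).$$
The double powerlocale $P_D$ has one symbol and no schemata. The Vietoris powerlocale $P_V$ has the four schemata above, together with
$$\Box x,\Diamond y\vdash\Diamond(x\wedge y),\qquad\Box(x\vee y)\vdash\Box x,\Diamond y.$$

**Corollary 6.3.** *For stably compact $X$,*
$$P_L(X)^d\cong P_U(X^d),\quad P_U(X)^d\cong P_L(X^d),\quad P_D(X)^d\cong P_D(X^d),\quad P_V(X)^d\cong P_V(X^d).$$

*Proof.* Dualise the schemata and exchange $\Box$ with $\Diamond$. ∎

### 6.2 Patch topologies

Let $\mathcal S$ be a strong continuous entailment relation. Following [6], the frame $\mathrm{Patch}(\mathcal S)$ is obtained by adding generators $a^\circ$ to the presentation of $\mathrm{Sp}(\mathcal S)$, subject to
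$$a^\circ=\bigvee_{a\prec b}b^\circ,\qquad\text{and}\qquad a\wedge b^\circ=0,\quad a^\circ\vee b=1\quad\text{for }a\prec b.$$

**Proposition 6.4.** $\mathrm{Patch}(\mathcal S)\cong\mathrm{Patch}(\mathcal S^d)$.

*Proof.* The presentation becomes symmetric under $a\leftrightarrow a^\circ$ once we add $\bigwedge B^\circ\le\bigvee A^\circ$ for $A\vdash B$. So it suffices to show that these relations already hold.

By the dual of (4.1), $\bigwedge B^\circ$ is the join of the $\bigwedge C^\circ$ with $B\prec_L C$. Interpolate $B\prec_L C'\prec_L C$, and use (4.2) to find $A\prec_U A'\vdash C'$. Then
$$1=\bigvee A^\circ\vee\bigwedge A'\le\bigvee A^\circ\vee\bigvee C'.$$
Each member of $C'$ is disjoint from $\bigwedge C^\circ$, so $\bigwedge C^\circ\le\bigvee A^\circ$. ∎

### 6.3 Space of valuations

A *lower real* in a frame is a family $(\alpha_p)_{p\in\mathbb Q}$ with $\alpha_p=\bigvee_{p'>p}\alpha_{p'}$ and with $\alpha_p=1$ for $p<0$. An *upper real* is a family with $\alpha_p=\bigvee_{p'<p}\alpha_{p'}$ and with $\alpha_p=0$ for $p<0$. For either kind, put $(\alpha+\beta)_t=\bigvee_{p+q=t}\alpha_p\wedge\beta_q$.

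Following [18], a *valuation* on $X$ assigns a lower real $\mu(u)$ to each $u\in X$. Each component is Scott continuous in $u$, we have $\mu(0)_p=0$ for $p>0$, and
$$\mu(u)+\mu(v)=\mu(u\wedge v)+\mu(u\vee v).$$
A *covaluation* $\nu$ is defined in the same way with upper reals, the boundary condition being $\nu(1)_p=1$ for $p>0$. Let $\mathfrak V(X)$ and $\mathfrak C(X)$ be the universal frames carrying a valuation and a covaluation.

The probabilistic version $\mathfrak V_P(X)$ also has $\mu(u)_p=0$ for $p>1$ and $\mu(1)_p=1$ for $p<1$. Likewise, $\mathfrak C_P(X)$ has $\nu(u)_p=1$ for $p>1$ and $\nu(0)_p=0$ for $p<1$.

The following reformulation comes from [5] and [11, Lemma 7.23].

**Lemma 6.5.** *Let $\alpha,\beta,\gamma,\delta$ be reals of the same kind. Then $\alpha+\beta\le\gamma+\delta$ componentwise if and only if $\alpha_p\wedge\beta_q\le\gamma_r\vee\delta_s$ whenever $p+q=r+s$.*

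*Proof.* If $r'+s'=r+s$, then comparing $r'$ with $r$ gives $\gamma_{r'}\le\gamma_r$ or $\delta_{s'}\le\delta_s$. This proves necessity.

For sufficiency, put $t=p+q$ and $z=(\gamma+\delta)_t$. It is enough to show that $w=\alpha_{p+\varepsilon}\wedge\beta_q$ lies below $z$, where $\varepsilon>0$ for lower reals and $\varepsilon<0$ for upper reals. For every $r$ we have
$$w\le\gamma_{r+\varepsilon}\vee\delta_{t-r},\qquad\gamma_r\wedge\delta_{t-r}\le z.$$
So the inequality $w\le\gamma_r\vee z$ passes from $r$ to $r+\varepsilon$.

For lower reals, this inequality holds for $r<0$, and hence for some $r>t$. There $\delta_{t-r}=1$, so $\gamma_r\le z$. For upper reals, it holds at $r+\varepsilon$ whenever $r>t$, since then $\delta_{t-r}=0$. Hence it holds at some negative index, where $\gamma$ vanishes. ∎

**Theorem 6.6.** *For stably compact $X$, we have $\mathfrak V(X)^d\cong\mathfrak C(X^d)$ and $\mathfrak C(X)^d\cong\mathfrak V(X^d)$, and likewise for the probabilistic versions. Moreover,*
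$$\mathfrak V_P(X)^d\cong\mathfrak V_P(X^d),\qquad\mathfrak C_P(X)^d\cong\mathfrak C_P(X^d).$$

*Proof.* Take $M=\mathbb Q$, let $p'\prec p$ mean $p'>p$, and write $\langle p,x\rangle$ for $p(x)$. By Lemma 6.5, $\mathfrak V=P_E$, where $E$ consists of
$$\vdash\langle p,x\rangle\quad(p<0),\qquad\langle p,0\rangle\vdash\quad(p>0),$$
$$\langle p,x\rangle,\langle q,y\rangle\vdash\langle r,x\wedge y\rangle,\langle s,x\vee y\rangle\quad(p+q=r+s),$$
and the reverse of the last schema. For $\mathfrak V_P$, add $\langle p,x\rangle\vdash$ for $p>1$ and $\vdash\langle p,1\rangle$ for $p<1$.

These sets are admissible. The parameter of a one-sided schema ranges over an open half-line, which points downwards when the symbol is on the right and upwards when it is on the left. In the two-sided schemata, increasing or decreasing both parameters on one side can be matched on the other.

By Lemma 6.5 again, the dual sets present $\mathfrak C$ and $\mathfrak C_P$. Theorem 6.2 now gives the first assertions. Finally, the substitution $p\mapsto1-p$ exchanges the presentations of $\mathfrak V_P$ and $\mathfrak C_P$, which gives the last two isomorphisms. ∎

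## References

[1] P. Aczel and M. Rathjen, *Notes on constructive set theory*, Report 40, Institut Mittag-Leffler, 2000/2001.

[2] N. Bezhanishvili, J. de Groot and Y. Venema, Coalgebraic geometric logic: basic theory, arXiv:1903.08837.

[3] T. Bice and W. Kubiś, Lattice-free and point-free: Vickers duality for subbases of stably locally compact spaces, arXiv:2006.05099.

[4] J. Cederquist and T. Coquand, Entailment relations and distributive lattices, in *Logic Colloquium '98*, Lecture Notes in Logic 13, 2000.

[5] T. Coquand and B. Spitters, Integrals and valuations, *J. Log. Anal.* 1 (2009).

[6] T. Coquand and G.-Q. Zhang, A representation of stably compact spaces, and patch topology, *Theoret. Comput. Sci.* 305 (2003).

[7] M. H. Escardó, The patch frame of the Lawson dual of a stably continuous frame, unpublished note.

[8] J. Goubault-Larrecq, De Groot duality and models of choice: angels, demons and nature, *Math. Structures Comput. Sci.* 20 (2010).

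[9] P. T. Johnstone, *Stone Spaces*, Cambridge University Press, 1982.

[10] A. Jung and P. Sünderhauf, On the duality of compact vs. open, *Ann. New York Acad. Sci.* 806 (1996).

[11] T. Kawai, Presenting de Groot duality of stably compact spaces, arXiv:1812.06480.

[12] T. Kawai, Predicative presentation of stably locally compact locales, talk at CCC 2023.

[13] A. Kurz, M. A. Moshier and A. Jung, From zero-dimensional to continuous dualities: a double-categorical account, arXiv:2610.07695.

[14] J. Marquès, Compact-open dualities for stably continuous posets, arXiv:2608.03837.

[16] S. Vickers, *Topology via Logic*, Cambridge University Press, 1989.

[17] S. Vickers, Entailment systems for stably locally compact locales, *Theoret. Comput. Sci.* 316 (2004), 259–296.

[18] S. Vickers, A localic theory of lower and upper integrals, *Math. Log. Quart.* 54 (2008).
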